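\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{para}[thm]{}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}

\begin{document}

\title[Asymptotic freeness for Haar quantum unitaries]{A short proof of asymptotic
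infinitesimal freeness with amalgamation for Haar quantum unitaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Curran and Speicher proved that Haar quantum unitary $N\times N$ matrices are free, up to
$O(N^{-2})$ and with amalgamation over $\B$, from bounded matrices with entries in an
arbitrary unital C$^*$-algebra $\B$. We give a short proof of their theorem in its full
generality, with explicit constants. It uses no cumulants or M\"obius functions, and it
needs only the fact that the normalized Weingarten matrix is the identity up to
$O(N^{-1})$.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Voiculescu \cite{voi}, two bounded sequences of $N\times N$ matrices become
asymptotically free when one of them is conjugated by a Haar unitary. The error in the
expected mixed moments is $O(N^{-2})$, which is small enough to give infinitesimal freeness
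in the sense of Belinschi and Shlyakhtenko \cite{bsh}. See \cite{cdg} for two proofs of
this estimate and for its history.

Suppose now that the entries of the matrices lie in a C$^*$-algebra $\B$. Curran and
Speicher \cite{cs} discovered that classical Haar unitaries need not produce freeness over
$\B$, whereas Wang's quantum unitaries \cite{wang} always do. The simplest form of their
result is as follows.

\begin{mainthm}[\cite{cs}]\label{intro}
Let $\B$ be a unital C$^*$-algebra, let $A_N,B_N\in M_N(\B)$ be bounded in norm uniformly
in $N$, and let $U_N$ be an $N\times N$ Haar quantum unitary, independent from $\B$.
\begin{enumerate}
\item If the $\B$-valued moments of $A_N$, and those of $B_N$, converge in norm, then
$U_NA_NU_N^*$ and $B_N$ are asymptotically free with amalgamation over $\B$.
\item If moreover $N$ times the difference between each of these moments and its limit
converges in norm, then $U_NA_NU_N^*$ and $B_N$ are asymptotically infinitesimally free
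with amalgamation over $\B$.
\end{enumerate}
\end{mainthm}

Behind this lies the main theorem of \cite{cs}, an $O(N^{-2})$ estimate for arbitrary words
in several free quantum unitaries and matrices over $\B$. The purpose of this paper is to
give a short proof of that estimate (Theorem \ref{main}) and of its consequences (Theorem
\ref{asymp} and Corollary \ref{rotate}, which contains Theorem \ref{intro}).

The proof in \cite{cs}, which is the only one we know of, computes the leading term of
every moment and matches it with the corresponding free moment. This calls for a study of
fattening and Kreweras complementation, the linearization lemma of Kodiyalam and Sunder,
the M\"obius asymptotics of the Weingarten matrix, a transposition identity obtained from
free complexification, and several computations with free cumulants. We use none of these.
Instead we estimate only the \emph{reduced} words, those in which every matrix standing
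between a unitary and its adjoint is centered. Their free moments vanish, so there is no
leading term to identify. There are two steps.
\begin{enumerate}
\item For an alternating word $UA_1U^*A_2\dotsm A_{2m-1}U^*$, centering kills all diagonal
terms of the Weingarten sum, and leaves at most $m-1$ traces in each of the other terms.
Each of these two facts gains a factor $N^{-1}$.
\item A general reduced word is a product of maximal alternating words. If we subtract from
each factor its expectation, the product has expectation exactly zero. So the general case
follows from the alternating one by telescoping.
\end{enumerate}
The second step is what removes the need for transposition and for cumulants. To make it
available, we prove the first step in the operator norm of $M_N(\B)$, before any trace is
taken.

Several ingredients are borrowed. Centering in order to discard Weingarten terms with a
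singleton is a familiar device for the classical groups, see for instance \cite{mss,mp}.
We bound an index sum by writing it as a partial trace on a larger tensor product; this
idea is from \cite[Proposition 5.9]{cs}, and we give the argument in the form we need.
General bounds for such contractions, with an application to Ginibre matrices with matrix
coefficients, are in \cite{cy}. The vanishing in the second step is in the spirit of
Banica's fusion rules \cite{ban}, but we prove it directly. Apart from basic facts about
Haar states, the only outside result we rely on is the first fundamental theorem of
invariant theory for the classical unitary group.

The paper is arranged as follows. Section 2 fixes notation and gives a criterion for
asymptotic infinitesimal freeness. Section 3 contains two observations about noncrossing
pairings. In Section 4 we derive the integration formulas, and in Section 5 we prove the
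main results. Statement numbers in \cite{cs} refer to the preprint of December 2009.

\section{Preliminaries and notation}

Throughout, $\B$ is a unital C$^*$-algebra and tensor products of C$^*$-algebras are
minimal.

\begin{para}\textbf{Free probability.}
A \emph{$\B$-valued probability space} $(\mc A,E)$ is a unital algebra $\mc A\supset\B$
with a $\B$-bimodule map $E:\mc A\to\B$ such that $E[1]=1$. We call $a$ \emph{centered} if
$E[a]=0$. Given subalgebras $\mc A_j\supset\B$, a product $a_1\dotsm a_r$ is
\emph{alternating} if $a_k\in\mc A_{j_k}$ with $j_k\neq j_{k+1}$ for all $k$. The
subalgebras are \emph{free with amalgamation over $\B$} if every alternating product of
centered elements is centered. Subsets are called free if the algebras which they generate
together with $\B$ are free.

We write $\B\langle t_i\mid i\in I\rangle$ for the algebra of noncommutative polynomials
with coefficients in $\B$. The \emph{distribution} of a family $X=(X(i))_{i\in I}$ in
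$\mc A$ is the map $p\mapsto E[p(X)]$ on this algebra. A \emph{Haar unitary independent
from $\B$} is an invertible element $u$, with inverse written $u^*$, which commutes with
$\B$ and satisfies $E[u^h]=0$ for all integers $h\neq0$.
\end{para}

\begin{para}\textbf{Infinitesimal free probability.}\label{inf}
Let $E':\mc A\to\B$ be a second bimodule map, with $E'[1]=0$. Free subalgebras $\mc A_j$
are \emph{infinitesimally free} with respect to $(E,E')$ if
\begin{equation}\label{inffree}
E'[a_1\dotsm a_r]=\sum_{k=1}^r E\bigl[a_1\dotsm a_{k-1}\,E'[a_k]\,a_{k+1}\dotsm a_r\bigr]
\end{equation}
for every alternating product of centered elements.

Let $|\cdot|$ denote either the norm of $\B$, or the $L^2$-norm of a faithful tracial state
$\tau$ on $\B$. A sequence of distributions $\phi_N$ \emph{converges} if, for every $p$,
the sequence $\phi_N[p]$ has a limit $\phi[p]\in\B$ with respect to $|\cdot|$. It
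\emph{converges infinitesimally} if in addition $N(\phi_N[p]-\phi[p])$ has a limit
$\phi'[p]\in\B$. \emph{Asymptotic (infinitesimal) freeness} means that the joint
distribution converges (infinitesimally), and that the variables $t_i$ are
(infinitesimally) free for the limit.
\end{para}

The following criterion is a variant of \cite[Proposition 2.16]{cs}. For $\B=\C$ it appears
in \cite[Section 2.1]{cdg} and goes back to \cite{bsh}.

\begin{prop}\label{criterion}
For each $N$, let $\E_N$ be a contractive conditional expectation from a unital
C$^*$-algebra onto $\B$; in the $L^2$ case, assume that $\tau\circ\E_N$ is a trace. Let
$(X_N(i))_{i\in I}$ be a family in this algebra with distribution $\phi_N$, and assume that
$\sup_N\|X_N(i)\|<\infty$ for each $i$. Let $(I_j)_{j\in J}$ be a partition of $I$, put
$\mc P_j=\B\langle t_i\mid i\in I_j\rangle$, and suppose that
\begin{equation}\label{almost}
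\bigl\|\phi_N\bigl[(p_1-\phi_N[p_1])\dotsm(p_r-\phi_N[p_r])\bigr]\bigr\|=O(N^{-2})
\end{equation}
whenever $p_1\dotsm p_r$ is an alternating product of elements of the $\mc P_j$. If
$\phi_N$ converges (infinitesimally) on each $\mc P_j$, then the sets
$\{X_N(i)\mid i\in I_j\}$ are asymptotically (infinitesimally) free over $\B$.
\end{prop}

\begin{proof}
For either choice of $|\cdot|$ we have
\begin{equation}\label{holder}
\bigl|\E_N[xby]\bigr|\leq\|x\|\,|b|\,\|y\|\qquad(b\in\B).
\end{equation}
Let $\phi$ be the limit on each $\mc P_j$. By induction on length,
$\B\langle t_i\mid i\in I\rangle$ is spanned by $\B$ and the alternating products
$p_1\dotsm p_r$ with $\phi[p_k]=0$ for all $k$. Fix such a product and put
$b_k=\phi_N[p_k]$. Then $\|b_k\|$ is bounded in $N$ and $|b_k|\to0$. Telescoping in
\eqref{almost} gives
\[
\phi_N[p_1\dotsm p_r]=\sum_{k=1}^r
\phi_N\bigl[(p_1-b_1)\dotsm(p_{k-1}-b_{k-1})\,b_k\,p_{k+1}\dotsm p_r\bigr]+O(N^{-2}).
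\]
By \eqref{holder} this tends to $0$, which proves both convergence of the joint
distribution and freeness.

In the infinitesimal case, multiply this identity by $N$. In the $k$-th term, replace
$Nb_k$ by its limit $\phi'[p_k]$, and then replace $b_1,\dotsc,b_{k-1}$ by $0$ one at a
time. By \eqref{holder}, each replacement costs $o(1)$. Hence $N\phi_N[p_1\dotsm p_r]$
converges to $\sum_k\phi[p_1\dotsm\phi'[p_k]\dotsm p_r]$. This proves infinitesimal
convergence and \eqref{inffree}.
\end{proof}

\begin{para}\textbf{Quantum unitary group.}\label{qug}
Wang's algebra $A_u(N)$ is the universal unital C$^*$-algebra generated by the entries of
an $N\times N$ matrix $U$ such that both $U$ and $\overline U=(U_{ij}^*)$ are unitary. Let
$\mc A_N=A_u(N)^{*\infty}$ be the full free product of countably many copies, with
generating matrices $U(l)=U_N(l)$, $l\in\N$. It is a compact quantum group with
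comultiplication $U(l)_{ij}\mapsto\sum_kU(l)_{ik}\otimes U(l)_{kj}$. Its Haar state
$\psi_N$ is the free product of the Haar states of the copies, and is a trace
\cite{wang,wor}. Thus the $U(l)$ are \emph{freely independent Haar quantum unitaries}.

We will use the following basic fact \cite{wor}. If $Y\in M_d(\mc A_N)$ is a unitary
corepresentation, then the scalar matrix $(\id\otimes\psi_N)(Y)$ is the orthogonal
projection onto the space of \emph{fixed vectors}
$\{\xi\in\C^d\mid Y(\xi\otimes1)=\xi\otimes1\}$.
\end{para}

\section{Two combinatorial observations}

\begin{notation}\hfill
\begin{enumerate}
\item A \emph{letter} is a pair $x=(l,\epsilon)\in\N\times\{1,*\}$. We write $\bar x$ for
the letter with the same $l$ and the other $\epsilon$.
\item A string $\bx=x_1\dotsm x_n$ of letters is \emph{alternating} if $x_{k+1}=\bar x_k$
for $1\leq k<n$. Cutting a string at each place where $x_{k+1}\neq\bar x_k$ divides it into
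alternating strings, its \emph{runs}. We use the same name for the corresponding intervals
of $\{1,\dotsc,n\}$.
\item A pairing of $\{1,\dotsc,n\}$ is \emph{admissible} for $\bx$ if $x_t=\bar x_s$ for
each of its pairs $\{s,t\}$. The set of admissible noncrossing pairings is denoted by
$NC_2(\bx)$. It is empty if $n$ is odd.
\item For $\bi\in\{1,\dotsc,N\}^n$, we write $\ker\bi$ for the partition into level sets of
$k\mapsto i_k$. Thus $\pi\leq\ker\bi$ means that $\bi$ is constant on each pair of $\pi$.
\end{enumerate}
\end{notation}

\begin{lem}\label{runs}
If $\pi\in NC_2(\bx)$, then some run of $\bx$ is a union of pairs of $\pi$.
\end{lem}

\begin{proof}
This is clear if no pair joins two different runs. Otherwise choose such a pair $\{s<t\}$
with $t-s$ minimal. The points strictly between $s$ and $t$ are paired among themselves,
and by minimality each is paired within its own run. So it suffices to show that a whole
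run lies strictly between $s$ and $t$.

If not, then $s$ and $t$ lie in consecutive runs, with the cut between $k$ and $k+1$, say.
The sets $\{s+1,\dotsc,k\}$ and $\{k+1,\dotsc,t-1\}$ are unions of pairs, so they have even
size. Since runs are alternating, $x_k=x_s$ and $x_{k+1}=x_t=\bar x_s$. This is impossible
at a cut.
\end{proof}

\begin{para}\textbf{Regions.}\label{regions}
Draw a noncrossing pairing of $\{1,\dotsc,n\}$ by disjoint arcs in the upper half-plane.
The arcs cut the half-plane into regions. For $1\leq k<n$, the segment from $k$ to $k+1$ is
called the \emph{gap} $k$; it borders exactly one region. Walking along the boundary of a
region with gaps $k_1<\dotsb<k_r$, we see that its arcs are
\begin{align*}
&\{k_1+1,k_2\},\ \dotsc,\ \{k_{r-1}+1,k_r\},\ \{k_r+1,k_1\}
 &&\text{if it is bounded,}\\
&\{1,k_1\},\ \{k_1+1,k_2\},\ \dotsc,\ \{k_r+1,n\}
 &&\text{if it is unbounded.}
\end{align*}
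A bounded region has at least one gap. The unbounded region may have none, and then its
only arc is $\{1,n\}$.

Every arc encloses an even number of points, so all gaps of a region have the same parity.
We call the region \emph{odd} or \emph{even} accordingly, the unbounded region being even.
Looking at the two sides of an endpoint of an arc, we obtain our second observation:
\emph{every arc borders exactly one odd region and exactly one even region.}
\end{para}

\section{Integration on the quantum unitary group}

For a string $\bx$ with letters $x_k=(l_k,\epsilon_k)$, $1\leq k\leq n$, define a matrix
$Y_\bx$ over $\mc A_N$, indexed by $\{1,\dotsc,N\}^n$, by
\[
(Y_\bx)_{\bi\bj}=(U(l_1)_{i_1j_1})^{\epsilon_1}\dotsm(U(l_n)_{i_nj_n})^{\epsilon_n}.
\]
It is a tensor product of copies of the $U(l)$ and $\overline{U(l)}$, hence a unitary
corepresentation. So $P_\bx=(\id\otimes\psi_N)(Y_\bx)$ is the orthogonal projection onto
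its fixed vectors. To each pairing $\pi$ of $\{1,\dotsc,n\}$ we attach the unit vector
\[
\xi_\pi=N^{-n/4}\sum_{\bi:\ \pi\leq\ker\bi}e_{i_1}\otimes\dotsb\otimes e_{i_n}.
\]

For a single unitary, the next lemma is due to Banica \cite{ban}; see also \cite{bc}. We
need it only for large $N$, where it has a quick proof. The proof tests against the
classical unitary group and the dual of the free group, two quantum subgroups which
Chirvasitu \cite{chi} showed to generate the quantum unitary group.

\begin{lem}\label{fixed}
If $N\geq n$, the range of $P_\bx$ is spanned by the vectors $\xi_\pi$ with
$\pi\in NC_2(\bx)$.
\end{lem}

\begin{proof}
A pairing $\pi\in NC_2(\bx)$ has a pair of neighbours. Removing it by means of
\[
\sum_jU(l)_{ij}(U(l)_{i'j})^*=\delta_{ii'}=\sum_j(U(l)_{ij})^*U(l)_{i'j},
\]
we see by induction that $\xi_\pi$ is fixed.

Conversely, let $\xi$ be fixed. By universality we may substitute arbitrary scalar
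unitaries for the $U(l)$. The first fundamental theorem \cite{weyl} says that the
invariants of the unitary group in a tensor product of copies of $\C^N$ and its conjugate
are spanned by the pairings which match the former with the latter. Applying it for each
$l$, we get $\xi=\sum c_\pi\xi_\pi$, summed over all admissible pairings.

Next substitute $\mathrm{diag}(g_1,\dotsc,g_N)$ for every $U(l)$, where the $g_i$ generate
a free group. This shows that the $\bi$-th coordinate of $\xi$ vanishes unless
$g_{i_1}^{\epsilon_1}\dotsm g_{i_n}^{\epsilon_n}=1$, where $g^*=g^{-1}$. Given $\pi$,
choose $\bi$ with $\ker\bi=\pi$, so that this coordinate is $N^{-n/4}c_\pi$. If
$c_\pi\neq0$, the group word can be erased by successively cancelling neighbours, and so
$\pi$ is noncrossing.
\end{proof}

We deduce the Weingarten formula of \cite{bc}, with the standard first estimate.

\begin{cor}\label{wein}
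Let $n=2m$ and $N\geq2^n$. There is a real symmetric matrix $w$, indexed by $NC_2(\bx)$,
such that
\[
(P_\bx)_{\bi\bj}=N^{-m}\sum_{\substack{\pi,\sigma\in NC_2(\bx)\\
\pi\leq\ker\bi,\ \sigma\leq\ker\bj}}w(\pi,\sigma)
\qquad\text{and}\qquad
\sum_{\pi\neq\sigma}|w(\pi,\sigma)|\leq\frac{4^n}{N}.
\]
\end{cor}

\begin{proof}
A noncrossing pairing is determined by its set of left endpoints, which contains $1$. So
$K=|NC_2(\bx)|\leq2^{n-1}$. Let $G$ be the Gram matrix of the $\xi_\pi$. Its diagonal
entries are $1$. The others lie in $[0,1/N]$, since at most $N^{m-1}$ indices $\bi$ are
constant on the pairs of two different pairings. In the norm given by the largest absolute
row sum, we thus have $\|G-1\|\leq K/N\leq1/2$. Hence $w=G^{-1}$ exists and
$\|w-1\|\leq2K/N$, so that the off-diagonal sum is at most $2K^2/N$. Finally,
$P_\bx=\sum w(\pi,\sigma)\xi_\pi\xi_\sigma^*$ by Lemma \ref{fixed}.
\end{proof}

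\begin{cor}\label{vanish}
Let $\by_1,\dotsc,\by_r$ be the runs of $\bx$, in order, and let $N\geq n$. Then $\psi_N$
vanishes on every entry of
$(Y_{\by_1}-P_{\by_1})\otimes\dotsb\otimes(Y_{\by_r}-P_{\by_r})$.
\end{cor}

\begin{proof}
Since $Y_\by P_\by=P_\by$, this matrix is $Y_\bx Q$, where $Q$ is the scalar projection
$\bigotimes_s(1-P_{\by_s})$. So we must show that $P_\bx Q=0$, or equivalently that
$Q\xi_\pi=0$ for each $\pi\in NC_2(\bx)$. By Lemma \ref{runs}, $\pi$ restricts to a pairing
$\pi'$ of some run $\by_s$. Then $\xi_\pi$ has $\xi_{\pi'}$ as a tensor factor, and
$(1-P_{\by_s})\xi_{\pi'}=0$.
\end{proof}

\section{Asymptotic freeness results}

\begin{para}
We work in $M_N(\C)\otimes\mc A_N\otimes\B$. This algebra contains $M_N(\B)$ and the
matrices $U(l)$, and the latter commute with $\B$; this is what is meant by their
\emph{independence from $\B$}. We have contractive conditional expectations
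\[
\Psi_N=\id\otimes\psi_N\otimes\id\ \text{ onto }M_N(\B),\qquad
E_N=\tr_N\otimes\id:M_N(\B)\to\B,\qquad \E_N=E_N\circ\Psi_N,
\]
where $\tr_N=N^{-1}\Tr$. Distributions are taken with respect to $\E_N$. If $\tau$ is a
trace on $\B$, then $\tau\circ\E_N=\tr_N\otimes\psi_N\otimes\tau$ is a trace. For a letter
$x=(l,\epsilon)$ we put $U^x=U(l)^\epsilon$, and similarly $u^x=u(l)^\epsilon$ below.
\end{para}

Here is the main theorem of \cite{cs}, with an explicit constant.

\begin{thm}\label{main}
Let $N\geq1$ and let $D=(D(i))_{i\in I}$ be a family in $M_N(\B)$. Let $(u(l))_{l\in\N}$
and $d=(d(i))_{i\in I}$ be elements of a $\B$-valued probability space $(\mc A,E)$ such
that:
\begin{enumerate}
\item $\{u(l),u(l)^*\mid l\in\N\}$ is free from $d$;
\item the sets $\{u(l),u(l)^*\}$ are free, and each $u(l)$ is a Haar unitary independent
from $\B$;
\item $d$ has the same distribution as $D$.
\end{enumerate}
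Then for all letters $x_1,\dotsc,x_n$ and all
$p_0,\dotsc,p_n\in\B\langle t_i\mid i\in I\rangle$,
\[
\bigl\|\E_N[p_0(D)U^{x_1}p_1(D)\dotsm U^{x_n}p_n(D)]
-E[p_0(d)u^{x_1}p_1(d)\dotsm u^{x_n}p_n(d)]\bigr\|
\leq\frac{12^n}{N^2}\prod_{k=0}^n\|p_k(D)\|.
\]
\end{thm}

If $D=D_N$ is bounded uniformly in $N$, the right hand side is $O(N^{-2})$, which is the
assertion of \cite[Theorem 5.2]{cs}. When a limiting distribution exists we also recover
\cite[Theorem 5.4]{cs}. Convergence may be taken in either of the two senses of \ref{inf}.

\begin{thm}\label{asymp}
Let $(D_N(i))_{i\in I}$ be uniformly bounded families in $M_N(\B)$ whose distributions
converge (infinitesimally). Then the sets
\[
\{D_N(i)\mid i\in I\},\quad\{U_N(1),U_N(1)^*\},\quad\{U_N(2),U_N(2)^*\},\quad\dotsc
\]
are asymptotically (infinitesimally) free with amalgamation over $\B$.
\end{thm}

Both theorems come from a single estimate.

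\begin{defn}
A \emph{reduced word} of length $n\geq1$ is an expression
\[
W=A_0U^{x_1}A_1\dotsm U^{x_n}A_n\qquad(A_k\in M_N(\B))
\]
in which $E_N[A_k]=0$ for every $1\leq k<n$ such that $x_{k+1}=\bar x_k$.
\end{defn}

\begin{prop}\label{key}
Every reduced word satisfies $\|\Psi_N[W]\|\leq4^nN^{-2}\prod_{k=0}^n\|A_k\|$.
\end{prop}

\begin{proof}
We may assume that $\|A_k\|=1$ for all $k$. We may also assume that $N\geq2^n$, since
otherwise the bound follows from contractivity of $\Psi_N$.

\medskip\noindent\emph{Step 1: $\bx$ is alternating.}
In this case $A_1,\dotsc,A_{n-1}$ are all centered. Since $\Psi_N$ is a bimodule map over
$M_N(\B)$, we may take $A_0=A_n=1$. If $n$ is odd, then $P_\bx=0$ and so $\Psi_N[W]=0$. Let
$n=2m$. If $U^{x_1}=U(l)$, then multiplying out the matrices gives
\[
W=\sum_{\bi,\bj}e_{i_1i_n}\otimes(Y_\bx)_{\bi\bj}\otimes
(A_1)_{j_1j_2}(A_2)_{i_2i_3}(A_3)_{j_3j_4}\dotsm(A_{n-1})_{j_{n-1}j_n},
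\]
where the $e_{ii'}$ are the matrix units. If $U^{x_1}=U(l)^*$, the same formula holds with
$(Y_\bx)_{\bj\bi}$ in place of $(Y_\bx)_{\bi\bj}$. In both cases Corollary \ref{wein} gives
\begin{equation}\label{expand}
\Psi_N[W]=N^{-m}\sum_{\pi,\sigma\in NC_2(\bx)}w(\pi,\sigma)S(\pi,\sigma),
\end{equation}
where
\[
S(\pi,\sigma)=\sum_{\substack{\bi:\ \pi\leq\ker\bi\\ \bj:\ \sigma\leq\ker\bj}}
e_{i_1i_n}\otimes(A_1)_{j_1j_2}(A_2)_{i_2i_3}\dotsm(A_{n-1})_{j_{n-1}j_n}.
\]

Fix $\pi$ and $\sigma$. Let $V_0$ be the set of gaps of the unbounded region of $\pi$. Let
$V_1,\dotsc,V_c$ be the sets of gaps of the bounded even regions of $\pi$ and of the odd
regions of $\sigma$. These sets partition $\{1,\dotsc,n-1\}$, with $V_0$ possibly empty. By
\ref{regions}, the constraints on $\bi$ are exactly those given by the arcs around the even
regions of $\pi$, and the constraints on $\bj$ are exactly those given by the arcs around
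the odd regions of $\sigma$. So the lists of arcs in \ref{regions} show that, on elementary
tensors $A_k=a_k\otimes b_k$, the multilinear expression $S(\pi,\sigma)$ takes the value
\begin{equation}\label{elementary}
\Bigl(\prod_{s=1}^c\Tr\Bigl(\prod_{k\in V_s}a_k\Bigr)\Bigr)
\Bigl(\prod_{k\in V_0}a_k\Bigr)\otimes b_1\dotsm b_{n-1},
\end{equation}
where the products over $k$ are in increasing order. Now consider
$M_N(\C)^{\otimes(c+1)}\otimes\B$, with matrix factors numbered $0,\dotsc,c$. For
$k\in V_s$, let $\widehat A_k$ be the copy of $A_k$ in the $s$-th factor and $\B$. Then
\begin{equation}\label{partial}
S(\pi,\sigma)=N^c\,(\id\otimes\tr_N^{\otimes c}\otimes\id)
\bigl[\widehat A_1\dotsm\widehat A_{n-1}\bigr],
\end{equation}
because the right hand side is multilinear and also takes the value \eqref{elementary} on
elementary tensors. In particular, $\|S(\pi,\sigma)\|\leq N^c$.

If $V_s=\{k\}$ for some $s\geq1$, then $A_k$ enters \eqref{partial} only through
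$E_N[A_k]=0$, so $S(\pi,\sigma)=0$. This has two consequences.
\begin{itemize}
\item $S(\pi,\pi)=0$. Indeed $\pi$ has a pair $\{k,k+1\}$, and the region under this arc
has the single gap $k$.
\item If $S(\pi,\sigma)\neq0$, then $2c\leq n-1$. Hence $\|S(\pi,\sigma)\|\leq N^{m-1}$ for
all $\pi,\sigma$.
\end{itemize}
By \eqref{expand} and Corollary \ref{wein}, we conclude that
\[
\|\Psi_N[W]\|\leq N^{-m}\cdot4^nN^{-1}\cdot N^{m-1}=4^nN^{-2}.
\]

\medskip\noindent\emph{Step 2: $\bx$ is arbitrary.}
Write $W=R_1\dotsm R_r$ according to the runs $\by_1,\dotsc,\by_r$ of $\bx$, attaching each
coefficient at a cut to the factor on its left. Each $R_s$ is a reduced word of length at
most $n-r+1$, to which Step 1 applies. Put $R_s^\circ=R_s-\Psi_N[R_s]$.

Expanding in the entries of the unitaries, we can write
$R_s=\sum_{\bi,\bj}(Y_{\by_s})_{\bi\bj}\,C^s_{\bi\bj}$ with $C^s_{\bi\bj}\in M_N(\B)$.
Therefore $R_s^\circ=\sum_{\bi,\bj}(Y_{\by_s}-P_{\by_s})_{\bi\bj}\,C^s_{\bi\bj}$. Since
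$\mc A_N$ commutes with $M_N(\B)$, Corollary \ref{vanish} gives
$\Psi_N[R_1^\circ\dotsm R_r^\circ]=0$. On the other hand,
\[
W-R_1^\circ\dotsm R_r^\circ
=\sum_{s=1}^rR_1^\circ\dotsm R_{s-1}^\circ\,\Psi_N[R_s]\,R_{s+1}\dotsm R_r.
\]
As $\|R_s\|\leq1$ and $\|R_s^\circ\|\leq2$, it follows that
\[
\|\Psi_N[W]\|\leq(2^r-1)\,4^{n-r+1}N^{-2}\leq4^nN^{-2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Call $k\in\{1,\dotsc,n-1\}$ \emph{bad} if $x_{k+1}=\bar x_k$ and $E_N[p_k(D)]\neq0$, and
let $s\leq n$ be the number of bad positions. We prove the estimate with $3^s4^n$ in place
of $12^n$, by induction on $n+s$. The case $n=0$ is hypothesis (3).

Suppose that $n\geq1$ and $s=0$. The word in $U$ and $D$ is then reduced, so by Proposition
\ref{key} it suffices to show that the word in $u$ and $d$ is centered. Splitting each
$p_k(d)$ into its expectation and its centered part, we may assume that each $p_k(d)$ is
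either centered or in $\B$, and is centered whenever $x_{k+1}=\bar x_k$. Since $\B$
commutes with the $u(l)$, the word is now an alternating product of centered polynomials in
$d$ and elements $bg$, where $b\in\B$ and $g$ is a nonempty reduced group word in the
$u(l)$. Each $bg$ is centered by (2), so the product is centered by (1).

Now let $k$ be bad. Put $b=E_N[p_k(D)]$, so that $\|b\|\leq\|p_k(D)\|$, and write
$p_k=(p_k-b)+b$. Replacing $p_k$ by $p_k-b$ lowers $s$ by one and at most doubles the
product of the norms. If we replace $p_k$ by $b$, then
\[
U^{x_k}bU^{x_{k+1}}=b=u^{x_k}bu^{x_{k+1}}.
\]
So both words shorten to length $n-2$, with the new coefficient $p_{k-1}bp_{k+1}$, and
neither $s$ nor the product of the norms increases. Since
$2\cdot3^{s-1}4^n+3^s4^{n-2}\leq3^s4^n$, the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asymp}]
We apply Proposition \ref{criterion}. A polynomial in $U(l)$ and $U(l)^*$ over $\B$ is a
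finite sum $\sum_hb_hU(l)^h$ whose coefficients do not depend on $N$. For large $N$ its
expectation is $b_0$ by Lemma \ref{fixed}, because a constant string has no admissible
pairing. So the distribution of $\{U(l),U(l)^*\}$ converges infinitesimally, and the
centered part of our polynomial is $\sum_{h\neq0}b_hU(l)^h$.

It remains to check \eqref{almost}, which is trivial for $r=1$. For $r\geq2$, expanding
these centered parts writes the product as a sum of a fixed number of words, of fixed
positive lengths and with bounded coefficients. In such a word, consecutive letters $x$ and
$\bar x$ come from different factors with the same $l$. By alternation, a centered
polynomial in $D_N$ stands between these two factors. So all the words are reduced, and
Proposition \ref{key} gives \eqref{almost}.
\end{proof}

\begin{para}\textbf{Rotated matrices.}
When one family is conjugated, no assumption is needed on the joint distribution of the two
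families. The following is \cite[Corollary 5.12]{cs}, and Theorem \ref{intro} is the case
of one matrix in each family.
\end{para}

\begin{cor}\label{rotate}
Let $(D_N(i))_{i\in I}$ and $(D_N'(j))_{j\in J}$ be uniformly bounded families in
$M_N(\B)$, and let $U_N=U_N(1)$. If the distribution of each family converges
(infinitesimally), then $(U_ND_N(i)U_N^*)_{i\in I}$ and $(D_N'(j))_{j\in J}$ are
asymptotically (infinitesimally) free with amalgamation over $\B$.
\end{cor}

\begin{proof}
Write $U=U_N$ and let $N\geq2$. Lemma \ref{fixed} with $n=2$ gives
$\psi_N(U_{ij}(U_{i'j'})^*)=\delta_{ii'}\delta_{jj'}/N$, and hence $\E_N[UAU^*]=E_N[A]$ for
$A\in M_N(\B)$. Also $p(UD_NU^*)=Up(D_N)U^*$ for every polynomial $p$. So $UD_NU^*$ has the
same distribution as $D_N$. Moreover, the product in \eqref{almost} alternates between
factors $UAU^*$ and $A'$, where $A,A'\in M_N(\B)$ are centered and bounded uniformly in
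$N$. For $r\geq2$ it is therefore a reduced word, and Propositions \ref{key} and
\ref{criterion} give the result.
\end{proof}

\begin{para}\textit{Remarks.}
\begin{enumerate}
\item The order $N^{-2}$ cannot be improved. Let $N\geq16$ be even, and let $A\in M_N(\C)$
be a self-adjoint unitary with trace zero. For $W=UAU^*AUAU^*$, the only nonzero term in
\eqref{expand} has $\pi=\{\{1,2\},\{3,4\}\}$ and $\sigma=\{\{1,4\},\{2,3\}\}$. Here
$w(\pi,\sigma)=-N/(N^2-1)$ and $S(\pi,\sigma)=NA$. Thus $\E_N[(UAU^*A)^2]=-1/(N^2-1)$,
while the corresponding free moment is $0$.

\item For classical Haar unitaries, the sum \eqref{expand} also contains crossing pairings.
Such a pairing need not have a pair of neighbours, and the products in \eqref{elementary}
need not be in increasing order, so Step 1 breaks down. This is unavoidable: by
\cite[Example 5.16]{cs}, Theorem \ref{main} can fail for classical Haar unitaries when $\B$
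is infinite dimensional.
\end{enumerate}
\end{para}

\end{document}
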